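# A short construction of an unstable pointwise compact set of measurable functions

Claude

*Autonomous unpublished manuscript*

**Introduction** Talagrand showed that, if $[0,1]$ is not the union of fewer than $\mathfrak c$ closed negligible sets, then every countable relatively pointwise compact set of Lebesgue measurable functions is stable ([Ta84], 9-3-1). Shelah and Fremlin [SF93] proved that some such hypothesis is needed. In their model there is a countable relatively pointwise compact set of measurable functions which is not stable. There is also a closed negligible $Q\subseteq[0,1]^2$ such that $Q^{-1}[D]$ is conegligible whenever $D$ has outer measure 1. The theorem is still quoted from that paper (see [DIMST26], 6.17), and I know of no other proof. This note gives a shorter one. It yields the combinatorial theorem of [SF93] (their 1S, here 1K), for a new relation, together with its consequences (their 2F and 2G, here 2C and 2D).

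The forcing is, up to normalization, that of [SF93], which comes from [Sh92], 1.16-1.21. The decision lemmas 1C and 1F, the reflection argument in 1K and the examples in §2 are also adapted from those papers, and the fusion method goes back to [BL79]. All of these are proved below.

What is new is the relation, and the argument for the Main Lemma which it permits. Shelah and Fremlin use random graphs. They read a name for a real from finite pieces of the generic sequences, apply a partition theorem to the resulting trees, and rebuild a condition from the pruned trees in a second fusion. Here a point carries, at each level, a short sequence in a large finite set and a sparse subset of that set. One point is related to another if the sequence of the first hits the subset of the second. The iteration can confine any one term of the sequence to a small set. Doing this repeatedly gives many *disjoint* small sets, and a random sparse set almost certainly includes one of them. Thus a single fusion is enough, and the random graphs, the partition theorem and the analysis of conditions node by node ([SF93], 1B-1D, 1K, 1L, 1O, 1P and most of 1R) are not needed.

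## 1. The model

The construction is given in four parts, each followed by the results which depend on it. As in [Ku80], $q\le p$ means that $q$ is the stronger condition. A natural number is identified with the set of its predecessors. Finite sets carry their uniform probabilities, all denoted by $\mu$.

**1A Construction: part 1 (a)** Define integers by recursion on $n$, in the following order. Set
$$c_n=\prod_{j<n}2^{a_j},\qquad e_n=c_n^{\,n},\qquad d_n=2^{n+1}e_n,\qquad h_n=2^{n+2}d_n .$$
Take $l_n\ge2$ so large that
$$\Bigl(\prod_{j<n}l_j\Bigr)\bigl(1-h_n^{-e_n}\bigr)^{l_n}\le 2^{-n-2}.\tag{1}$$
Set $N_n=(e_nl_n)^2$. Let $A_n$ be the set of sequences of length $d_n$ in $N_n$, and put $a_n=\#(A_n)=N_n^{d_n}$. The $a_n$ are increasing, $a_n\ge4^{2^{n+1}}\ge16$, and
$$2N_n^{e_n}\le N_n^{2e_n}=a_n^{2^{-n}}.\tag{2}$$

**(b)** Let $G_n$ be the family of sets $g\subseteq A_n$ with $\mu g\le2^{-n-1}$. For $\mathcal G\subseteq G_n$, let $\|\mathcal G\|$ be the least size of a subset of $A_n$ which is included in no member of $\mathcal G$. This norm is monotonic, is at most $a_n$, and vanishes only for $\mathcal G=\emptyset$. Taking the union of two witnesses shows that
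$$\|\mathcal G\cup\mathcal G'\|\le\|\mathcal G\|+\|\mathcal G'\|.$$
Also $\|G_n\|>2^{-n-1}a_n$.

**(c)** Let $T$ be the tree $\bigcup_n\prod_{j<n}G_j$. It has at most $c_n$ nodes of length $n$. If $p$ is a non-empty subtree of $T$ and $t\in p$, write $|t|$ for the length of $t$ and
$$\operatorname{suc}_p(t)=\{g:t^\frown g\in p\},\qquad \|t\|_p=\|\operatorname{suc}_p(t)\|.$$
Let $\mathbb Q$ be the set of such subtrees $p$, without maximal nodes, such that for every $\epsilon>0$
$$\|t\|_p\ge a_{|t|}^{1-\epsilon}\quad\text{for all but finitely many }t\in p.$$
Order $\mathbb Q$ by inclusion; its greatest element is $T$. If $t\in p\in\mathbb Q$, the nodes of $p$ comparable with $t$ form a condition $p^{(t)}$. Write $\dot g$ for the generic branch.

**(d)** For $p,q\in\mathbb Q$ and $\epsilon>0$, say that $q\le_\epsilon p$ if $q\subseteq p$ and $\|t\|_q\ge a_{|t|}^{-\epsilon}\|t\|_p$ for every $t\in q$.

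**1B Lemma** (a) If $p_{n+1}\le_{2^{-n}}p_n$ for every $n\ge m$, then $q=\bigcap_{n\ge m}p_n$ belongs to $\mathbb Q$, and $q\le_{2^{1-n}}p_n$ for every $n\ge m$.

(b) Suppose that $p\in\mathbb Q$ and that $\|t\|_p\ge a_{|t|}^{3/4}$ whenever $t\in p$ and $|t|\ge m$. Let $B_n\subseteq A_n$ have at most $a_n^{1/2}$ members, for $n\ge m$. Then some $q\le p$ forces that $B_n\subseteq\dot g(n)$ for every $n\ge m$.

**proof (a)** For $t\in q$ the finite sets $\operatorname{suc}_{p_j}(t)$ decrease, so they are eventually equal to $\operatorname{suc}_q(t)$. Hence
$$\|t\|_q\ge a_{|t|}^{-2^{1-n}}\|t\|_{p_n}>0$$
for every $n\ge m$. Given $\epsilon>0$, take $n$ with $2^{1-n}\le\epsilon/2$. As $p_n\in\mathbb Q$, we get $\|t\|_q\ge a_{|t|}^{1-\epsilon}$ for all but finitely many $t\in q$.

**(b)** Let $q$ consist of those $t\in p$ such that $B_n\subseteq t(n)$ whenever $m\le n<|t|$. At a node $t\in q$ of length $n\ge m$, the discarded successors form a set of norm at most $\#(B_n)\le a_n^{1/2}\le\frac12\|t\|_p$. So $\|t\|_q\ge\frac12\|t\|_p$, and $q\in\mathbb Q$. ∎

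**1C Lemma** (a) Let $Z$ be a set whose members are coloured with at most $b$ colours, where $2b\le a_n^\epsilon$. Let $\sigma$ be a $\mathbb Q$-name for a member of $Z$. Then for every $p\in\mathbb Q$ there are a $q\le_\epsilon p$ and a finite $E\subseteq Z$, bearing at most $c_n$ colours, such that $q\Vdash\sigma\in E$.

(b) $\mathbb Q$ is proper.

**proof (a)** Call a node $t\in p$, of length at least $n$, *good for the colour $i$* if there is a condition $q_t\subseteq p^{(t)}$ such that

- $q_t$ forces $\sigma$ into a finite set of elements of colour $i$;
- $\|s\|_{q_t}\ge a_{|s|}^{-\epsilon}\|s\|_p$ whenever $t\subseteq s\in q_t$.

Call $t$ *bad* if it is good for no colour.

Suppose that $t$ is bad. For each $i$, the set of $g$ such that $t^\frown g$ is good for $i$ has norm less than $a_{|t|}^{-\epsilon}\|t\|_p$. Otherwise the union of the finitely many witnesses $q_{t^\frown g}$ would make $t$ good for $i$. By subadditivity, the $g$ for which $t^\frown g$ is bad form a set of norm at least
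$$(1-ba_{|t|}^{-\epsilon})\|t\|_p\ge\tfrac12\|t\|_p.$$
Starting from $t$ and keeping only bad successors, we therefore obtain a condition $p'\subseteq p^{(t)}$ in which every node extending $t$ is bad. Take $p''\le p'$ deciding $\sigma$. If $t'\in p''$ is long enough, then
$$\|s\|_{p''}\ge a_{|s|}^{1-\epsilon}\ge a_{|s|}^{-\epsilon}\|s\|_p\quad\text{whenever }t'\subseteq s\in p''.$$
So $t'$ is good for some colour, which is a contradiction.

Thus no node is bad. Choose a witness $q_t$ for each of the at most $c_n$ nodes $t\in p$ of length $n$. Let $q$ be the union of these conditions, and $E$ the union of the corresponding finite sets.

**(b)** Let $M$ be a countable elementary submodel of a large $H(\theta)$, containing $\mathbb Q$ and a condition $p_0$. List the names for ordinals in $M$ as $\langle\sigma_n\rangle_{n\in\mathbb N}$. By (a), with $b=1$, we can choose $p_{n+1}\le_{2^{-n}}p_n$ and finite sets $E_n$, all in $M$, such that $p_{n+1}\Vdash\sigma_n\in E_n$. As $E_n\subseteq M$, the condition $\bigcap_np_n$ given by 1B(a) is $M$-generic. ∎

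**1D Construction: part 2 (a)** Assume CH in the ground model $V$; a preliminary forcing will arrange this. Let $\langle\mathbb P_\zeta\rangle_{\zeta\le\omega_2}$ be the countable-support iteration in which each iterand is a full name for $\mathbb Q$, as defined in the model reached so far. Set $\mathbb P=\mathbb P_{\omega_2}$. From now on $\dot g$ is the branch added by the *first* iterand.

We use the following general facts about countable-support iterations of proper p.o.sets of size at most $\mathfrak c$ over a model of CH ([Sh82], III.3.2 and III.4.1; [Go93]; [Ab10]).

(i) Every $\mathbb P_\zeta$ is proper and satisfies the $\omega_2$-c.c. If $\zeta<\omega_2$, CH holds in $V^{\mathbb P_\zeta}$.

(ii) If $\zeta$ has uncountable cofinality, every real of $V^{\mathbb P_\zeta}$ belongs to $V^{\mathbb P_\xi}$ for some $\xi<\zeta$.

(iii) If $\beta<\omega_2$, then $V^{\mathbb P}$ is a generic extension of $V^{\mathbb P_\beta}$ by the countable-support iteration of the remaining iterands. In our case this is $\mathbb P$ as defined in $V^{\mathbb P_\beta}$.

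**(b)** For $p,q\in\mathbb P_\zeta$ and finite $F\subseteq\zeta$, say that $q\le_{F,\epsilon}p$ if $q\le p$ and $q{\restriction}\xi\Vdash q(\xi)\le_\epsilon p(\xi)$ for every $\xi\in F$.

**1E Lemma** Suppose that $p_{n+1}\le_{F_n,2^{-n}}p_n$ in $\mathbb P$ for $n\ge m$, where the finite sets $F_n$ increase and their union includes the support of every $p_n$. Then the $p_n$ have a lower bound $q$ with $q(0)=\bigcap_np_n(0)$.

**proof** For $\xi\in\bigcup_nF_n$, let $q(\xi)$ name $\bigcap_np_n(\xi)$ if this is a condition, and $T$ otherwise. Elsewhere let $q(\xi)$ be trivial. If $q{\restriction}\xi\le p_n{\restriction}\xi$ for every $n$, then 1B(a), applied to a tail of the sequence, shows that $q{\restriction}\xi$ forces the intersection to be a condition. So $q\le p_n$ for every $n$, by induction on $\xi$. ∎

**1F Lemma** Let $F\subseteq\zeta\le\omega_2$ be finite, and write $c=c_n$. Let $Z$ be a set coloured with at most $b$ colours, where $2b^{c^{\#(F)}}\le a_n^\epsilon$. Let $\sigma$ be a $\mathbb P_\zeta$-name for a member of $Z$. Then for every $p\in\mathbb P_\zeta$ there are a $q\le_{F,\epsilon}p$ and a finite $E\subseteq Z$, bearing at most $c^{\#(F)}$ colours, such that $q\Vdash\sigma\in E$.

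**proof** Induce on $\#(F)$. If $F$ is empty, extend $p$ to decide $\sigma$. Otherwise set $\alpha=\max F$.

Let $Z_1$ be the set of conditions $r\le p$ which decide $\sigma$, and give each the colour of the value it decides. Their restrictions to $\alpha+1$ are dense below $p{\restriction}(\alpha+1)$. So there is a $\mathbb P_{\alpha+1}$-name $\rho$ for a member of $Z_1$ such that $p{\restriction}(\alpha+1)$ forces $\rho{\restriction}(\alpha+1)$ to lie in the generic filter.

Let $Z_2$ be the family of non-empty finite subsets of $Z_1$ bearing at most $c$ colours. Colour each by the set of colours it bears; this uses at most $b^c$ colours. By 1C(a) in $V^{\mathbb P_\alpha}$, there are $\mathbb P_\alpha$-names $\dot q$ for a member of $\mathbb Q$ and $\eta$ for a member of $Z_2$ such that
$$p{\restriction}\alpha\Vdash\bigl(\dot q\le_\epsilon p(\alpha)\text{ and }\dot q\Vdash\rho\in\eta\bigr).$$
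The inductive hypothesis, applied to $\eta$, gives a $q'\le_{F\cap\alpha,\epsilon}p{\restriction}\alpha$ which forces $\eta$ into a finite $E_2\subseteq Z_2$ bearing at most $c^{\#(F)-1}$ colours. Then $E_1=\bigcup E_2$ is finite, it bears at most $c^{\#(F)}$ colours, and $(q',\dot q)\Vdash\rho\in E_1$.

Set $q{\restriction}(\alpha+1)=(q',\dot q)$. For $\alpha<\xi<\zeta$, let $q(\xi)$ name $r(\xi)$ if $\rho=r\in E_1$, and $T$ if $\rho\notin E_1$. The support of $q$ is countable because $E_1$ is finite. Densely many conditions below $q{\restriction}(\alpha+1)$ extend $r{\restriction}(\alpha+1)$ and force $\rho=r$, for some $r\in E_1$. Below such a condition the remaining coordinates of $q$ agree with those of $r$. It follows that $q\le p$ and that $E_1$ is predense below $q$. So $q\le_{F,\epsilon}p$, and we may take $E$ to be the set of values of $\sigma$ decided by members of $E_1$. ∎

**1G Construction: part 3** Let $Y_n$ be the set of pairs $(u,f)$, where $u\in A_n$ and $f$ is a function from $N_n$ to $h_n$. Write
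$$(u,f)\to(u',f')\quad\text{if }f'(u(i))=0\text{ for some }i<d_n.$$
Call $v\in Y_n$ a *loop* if $v\to v$. The relation $\to$ has measure at most $d_n/h_n=2^{-n-2}$ in $Y_n^2$, and the same bound holds for the set of loops in $Y_n$.

Set $X=\prod_nY_n$, with its completed product probability $\mu$. For $x\in X$, let $u_n(x)$ be the first component of $x(n)$. In $V^{\mathbb P}$, set
$$\Psi=\{x\in X:u_n(x)\notin\dot g(n)\text{ for all but finitely many }n\}.$$
Since $\mu\dot g(n)\le2^{-n-1}$, the set $\Psi$ is conegligible.

**1H Main Lemma** Suppose that $p\in\mathbb P$ forces $\dot x\in\Psi$. Then there are an $m\in\mathbb N$ and sets $H_n\subseteq Y_n$, for $n\ge m$, with the following properties.

(i) $H_n$ contains no loops, and $\mu H_n\ge1-2^{-n-1}$.

(ii) For every $y\in\prod_{n\ge m}H_n$, some $q\le p$ forces that $\dot x(n)\to y(n)$ for every $n\ge m$.

**proof (a)** Write $\dot u_n$ for $u_n(\dot x)$. Strengthening $p$, we can find $m\ge4$ such that
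$$p\Vdash\dot u_n\notin\dot g(n)\text{ for every }n\ge m,$$
and $\|t\|_{p(0)}\ge a_{|t|}^{7/8}$ whenever $t\in p(0)$ and $|t|\ge m$.

**(b)** Let $p'\in\mathbb P$, and let $F\subseteq\omega_2$ have at most $n$ members. I claim that there are disjoint sets $S_i\subseteq N_n$ of size at most $e_n$, and conditions $p'_i\le_{F,2^{-n}}p'$, for $i<l_n$, such that, writing $K=\bigcup_{i<l_n}S_i$,
$$p'_i\Vdash\text{either some term of }\dot u_n\text{ is in }S_i\text{, or all its terms are in }K.\tag{3}$$

Choose the $S_i$ in turn. Given $S_j$ for $j<i$, set $Z=N_n\setminus\bigcup_{j<i}S_j$. This is not empty, as $e_nl_n<N_n$. Let $\sigma$ name the first term of $\dot u_n$ belonging to $Z$, or $\min Z$ if there is no such term. Give each member of $Z$ its own colour. By (2) and 1F, there are a $p'_i\le_{F,2^{-n}}p'$ and a set $S_i\subseteq Z$ of size at most $e_n$ such that $p'_i\Vdash\sigma\in S_i$. This gives (3). Note that each $p'_i$ is obtained directly from $p'$; the $p'_i$ need not be compatible.

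**(c)** For $n\ge m$, set $U_n=\prod_{m\le j<n}l_j$. We build a tree of conditions $p_s$ and finite sets $F_s$, for $s\in\bigcup_nU_n$, starting from $p_\emptyset=p$ and $F_\emptyset=\{0\}$. Given $s\in U_n$, apply (b) to $p_s$ and $F_s$. This gives sets $S_{s,i}$, with union $K_s$, and conditions
$$p_{s^\frown i}\le_{F_s,2^{-n}}p_s\qquad(i<l_n).$$
Form $F_{s^\frown i}$ by adding at most one ordinal to $F_s$, so that $\#(F_s)\le n$ for $s\in U_n$. By the usual bookkeeping, arrange that along each branch the $F_s$ exhaust the supports of the $p_s$.

**(d)** Let $H_n$ consist of those $(u,f)\in Y_n$ which are not loops and satisfy
$$\text{for every }s\in U_n\text{ there is an }i<l_n\text{ such that }f\text{ vanishes on }S_{s,i}.$$
Fix $s$. Because the $S_{s,i}$ are disjoint, the $l_n$ events "$f$ vanishes on $S_{s,i}$" are independent, and each has probability at least $h_n^{-e_n}$. By (1), the displayed requirement fails with probability at most $2^{-n-2}$. Allowing for the loops, we have (i).

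**(e)** Take $y\in\prod_{n\ge m}H_n$, and let $f_n$ be the second component of $y(n)$. Starting from $s_m=\emptyset$, choose $i_n$ such that $f_n$ vanishes on $S_{s_n,i_n}$, and set $s_{n+1}=s_n^\frown i_n$. By 1E, the conditions $p_{s_n}$ have a lower bound $q$, and by 1B(a) we have $q(0)\le_{1/8}p(0)$. So $\|t\|_{q(0)}\ge a_{|t|}^{3/4}$ whenever $t\in q(0)$ and $|t|\ge m$.

Let $B_n$ be the set of members of $A_n$ with all their terms in $K_{s_n}$. Then
$$\#(B_n)\le(e_nl_n)^{d_n}=a_n^{1/2}.$$
By 1B(b), we may shrink $q(0)$ so that $q$ forces $B_n\subseteq\dot g(n)$ for every $n\ge m$. By (a), $q$ now forces $\dot u_n\notin B_n$, which excludes the second alternative in (3). So $q$ forces that some term of $\dot u_n$ lies in $S_{s_n,i_n}$, where $f_n$ vanishes. That is, $q\Vdash\dot x(n)\to y(n)$ for every $n\ge m$. ∎

**1I Construction: part 4** To relate one point to several others at once, we group the coordinates into blocks.

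**(a)** Divide $\mathbb N$ into consecutive intervals $I_k$, where
$$\#(I_k)=(k+1)\prod_{j<k}\#(X_j),\qquad X_k=\prod_{n\in I_k}Y_n.$$
Identify $X$ with $\prod_kX_k$, writing $x[k]$ for $x{\restriction}I_k$. Set
$$W_k=\{(v,w)\in X_k^2:v=w,\text{ or }v(n)\to w(n)\text{ for some }n\in I_k\}.$$
As $\min I_k\ge k$, we have $\#(X_k)\ge2^{k+1}$ and
$$\mu W_k\le2^{-k-1}+\sum_{n\ge k}2^{-n-2}=2^{-k}.$$
Let $R$ be the set of $(x,y)\in X^2$ such that $(x[k],y[k])\in W_k$ for every $k$, and $x[k]=y[k]$ for only finitely many $k$.

**(b)** A *box* is a set $L=\prod_kL_k$, with $L_k\subseteq X_k$, of positive measure. Equivalently, the $L_k$ are non-empty and $\sum_k(1-\mu L_k)<\infty$. Call $D\subseteq X^r$ *thick* if it meets $L^r$ for every box $L$. In a generic extension, $X$, $R$ and boxes are reinterpreted from their definitions.

In $V^{\mathbb P}$, the set $\Psi\cap L$ includes a box for every box $L$. To see this, remove from $L_k$, for all sufficiently large $k$, those $v$ such that the first component of $v(n)$ lies in $\dot g(n)$ for some $n\in I_k$. The measures of the removed sets have a finite sum.

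**1J Corollary** In $V$, let $D\subseteq X^r$ be thick and let $L$ be a box. Then $\mathbb P$ forces that for every $x\in\Psi\cap L$ there is a $\langle y_i\rangle_{i<r}\in D\cap L^r$ such that $(x,y_i)\in R$ for every $i<r$.

**proof** Suppose that $p\Vdash\dot x\in\Psi\cap L$, and take $m$ and the $H_n$ from 1H. For $k\ge m$, set
$$L'_k=L_k\cap\prod_{n\in I_k}H_n.$$
Then $\sum_k(1-\mu L'_k)<\infty$, so there is a $k_0\ge\max(m,r)$ such that $L'_k\neq\emptyset$ for $k\ge k_0$. For each $s\in\prod_{k<k_0}L_k$, choose $\langle y_{s,i}\rangle_{i<r}\in D$ with all its terms in the box $\{s\}\times\prod_{k\ge k_0}L'_k$.

If $k\ge k_0$, the number of pairs $(s,i)$ is at most $\#(I_k)$. So there is a single $y\in\prod_{n\ge m}H_n$ which agrees with each $y_{s,i}$ at some point of each $I_k$, for $k\ge k_0$. Take $q\le p$ as in 1H(ii), and work in an extension whose generic filter contains $q$.

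Let $s=\langle x[k]\rangle_{k<k_0}$ and $i<r$. For $k<k_0$ we have $x[k]=y_{s,i}[k]$. For $k\ge k_0$ there is an $n\in I_k$ such that $x(n)\to y_{s,i}(n)$. Hence $(x[k],y_{s,i}[k])\in W_k$, and $x[k]\ne y_{s,i}[k]$ because $y_{s,i}(n)$ is not a loop. Thus $(x,y_{s,i})\in R$ for every $i<r$. As $p$ and $\dot x$ were arbitrary, the result follows. ∎

**1K Theorem** In $V^{\mathbb P}$ the following hold for every $r\in\mathbb N$ and every box $L$.

(a) If $D\subseteq X^r$ is thick, there is a conegligible $\Psi'\subseteq X$ such that $\Psi'\cap L$ includes a box, and for every $x\in\Psi'\cap L$ there is a $\langle y_i\rangle_{i<r}\in D\cap L^r$ with $(x,y_i)\in R$ for every $i<r$.

(b) If $D_i\subseteq X$ is thick for each $i<r$, there are $x_i\in D_i\cap L$ such that $(x_j,x_i)\in R$ whenever $i<j<r$.

**proof (a)** Take a name $\dot D$ for $D$ which is forced to be thick. For each $\alpha<\omega_2$, use 1D(i) to choose names $\dot L_{\alpha\xi}$, for $\xi<\omega_1$, listing the boxes of $V^{\mathbb P_\alpha}$. Choose $\mathbb P$-names $\dot z_{\alpha\xi}$ for members of $\dot D\cap\dot L_{\alpha\xi}^{\,r}$. By the $\omega_2$-c.c., we may take all the $\dot z_{\alpha\xi}$, for $\xi<\omega_1$, to be $\mathbb P_{\gamma(\alpha)}$-names for some $\gamma(\alpha)<\omega_2$.

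Take $\beta<\omega_2$ of cofinality $\omega_1$, closed under $\gamma$, and so large that $L$ is coded in $V^{\mathbb P_\beta}$. The set
$$D'=\{z_{\alpha\xi}:\alpha<\beta,\ \xi<\omega_1\}$$
is included in $D$ and belongs to $V^{\mathbb P_\beta}$. By 1D(ii), it is thick in that model. By 1D(iii), we may apply 1J to $D'$ and $L$ with $V^{\mathbb P_\beta}$ as the ground model. Let $\Psi'$ be the corresponding version of $\Psi$.

**(b)** Induce on $r$, for all boxes simultaneously. The case $r=0$ is trivial. Given thick sets $D_0,\dots,D_r$, the inductive hypothesis says that
$$D=\Bigl\{\langle x_i\rangle_{i<r}\in\prod_{i<r}D_i:(x_j,x_i)\in R\text{ whenever }i<j<r\Bigr\}$$
is thick. Take $\Psi'$ from (a). As $\Psi'\cap L$ includes a box, it contains some $x_r\in D_r$. Now (a) supplies $x_0,\dots,x_{r-1}$. ∎

## 2. Pointwise compact sets of measurable functions

It remains to draw the analytic conclusions. The examples are those of [SF93], 2F-2G; the verifications are included so that the proof is complete.

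**2A Definitions** Let $(X,\Sigma,\mu)$ be a probability space, and write $\mathcal L^0$ for the space of $\Sigma$-measurable real functions, with the topology of pointwise convergence.

**(a)** A set $A\subseteq\mathbb R^X$ is **stable** ([Ta84], 9-1-1) if, whenever $\alpha<\beta$ and $\mu E>0$, there are $r,r'\ge1$ for which
$$\{(\mathbf x,\mathbf y)\in E^r\times E^{r'}:\exists f\in A\ \ \forall i<r\ \forall j<r'\ \ f(x_i)\le\alpha,\ f(y_j)\ge\beta\}$$
has outer measure less than $(\mu E)^{r+r'}$. Subsets of stable sets are stable.

**(b)** A function $\phi$ from $X$ to a Banach space $B$ is **Pettis integrable** if for each $E\in\Sigma$ there is a $\theta(E)\in B$ such that $\int_E\psi\phi\,d\mu$ exists and equals $\psi(\theta(E))$ for every $\psi\in B^*$.

**2B The principle (†)** This is the following statement ([SF93], 2D).

> (†) There are finite sets $X_k$ with $\#(X_k)\ge2^k$, and sets $W_k\subseteq X_k^2$ with $\mu W_k\le2^{-k}$, having the following property. Let $X=\prod_kX_k$, and define $R$ from the $W_k$ as in 1I(a). Then for every $D\subseteq X$ of outer measure 1 and every $r$, there are $x_0,\dots,x_r\in D$ with $(x_j,x_i)\in R$ for $i<j\le r$.

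A set of outer measure 1 is thick. So (†) holds in $V^{\mathbb P}$ by 1K(b), and is relatively consistent with ZFC.

Mixed-radix expansion gives a continuous inverse-measure-preserving map $\pi:X\to[0,1]$, which becomes a bijection when countable sets are removed from both sides. In particular, $X$ is isomorphic as a measure space to $[0,1]$ with Lebesgue measure.

**2C Theorem** Assume (†). Then, for Lebesgue measure on $[0,1]$:

(a) there is a bounded Pettis integrable $\phi:[0,1]\to\ell^\infty$ such that $\{\psi\phi:\psi\in(\ell^\infty)^*,\ \|\psi\|\le1\}$ is not stable;

(b) there is a separable convex pointwise compact subset of $\mathcal L^0$ which is not stable;

(c) there is a countable relatively pointwise compact subset of $\mathcal L^0$ which is not stable.

**proof** We may work on $X$. Let $J$ be the countably infinite set of pairs $(k,C)$ such that $C\subseteq X_k$, $\#(C)\le k$, and $(v,w)\notin W_k$ for all distinct $v,w\in C$. For $j=(k,C)\in J$, let $\chi_j$ be the indicator function of $\{x:x[k]\in C\}$. Set $A=\{\chi_j:j\in J\}$, and define $\phi:X\to\ell^\infty(J)$ by $\phi(x)(j)=\chi_j(x)$.

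**(i)** *$A$ is not stable.* Fix $r,r'\ge1$ and $k\ge r'$. Choose $x_0,\dots,x_{r-1},y_0,\dots,y_{r'-1}$ independently in $X$. With probability at least $1-(r'^2+rr')2^{-k}$, no pair $(y_i[k],y_j[k])$ with $i\ne j$ lies in $W_k$, and no $x_i[k]$ is equal to any $y_j[k]$. In that event, put $C=\{y_j[k]:j<r'\}$. Then $(k,C)\in J$, and $\chi_{(k,C)}$ is 0 at every $x_i$ and 1 at every $y_j$. Letting $k\to\infty$, we see that the requirement of 2A(a) fails for $E=X$, $\alpha=0$, $\beta=1$.

**(ii)** *If $\psi\in\ell^\infty(J)^*$ vanishes on $c_0(J)$, then $\psi\phi=0$ almost everywhere.* The positive and negative parts of $\psi$ also vanish on $c_0(J)$, so we may suppose that $\psi\ge0$. Take $\delta>0$, and set $D=\{x:\psi\phi(x)\ge\delta\}$.

Changing finitely many coordinates of $x$ changes $\phi(x)$ in only finitely many places. So $D$ is invariant under the countable group of measure-preserving maps which act by permutations on finitely many of the factors $X_k$. It therefore has an invariant measurable envelope, and the zero-one law shows that $\mu^*D$ is 0 or 1.

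Suppose that $\mu^*D=1$. For any $r$, take $x_0,\dots,x_r\in D$ as in (†). If $(x,y)\in R$, then $\chi_{(k,C)}(x)=\chi_{(k,C)}(y)=1$ is possible only when $x[k]=y[k]$, and hence for only finitely many $(k,C)\in J$. So $\sum_{i\le r}\phi(x_i)\le1$ outside a finite subset of $J$, and $(r+1)\delta\le\|\psi\|$. This is false for large $r$. Thus $D$ is negligible for every $\delta>0$.

**(iii)** *$\phi$ is Pettis integrable.* For measurable $E$, set $\theta(E)=\langle\int_E\chi_j\rangle_{j\in J}$. This belongs to $c_0(J)$, because $\int\chi_{(k,C)}\le k2^{-k}$. Any $\psi\in\ell^\infty(J)^*$ is the sum of a member $\langle\lambda_j\rangle_{j\in J}$ of $\ell^1(J)$ and a functional vanishing on $c_0(J)$. By (ii), $\psi\phi=\sum_j\lambda_j\chi_j$ almost everywhere. So $\psi\phi$ is measurable, and
$$\int_E\psi\phi\,d\mu=\sum_j\lambda_j\int_E\chi_j\,d\mu=\psi(\theta(E)).$$

**(iv)** The unit ball of $\ell^\infty(J)^*$ is convex and weak\*-compact. It is weak\*-separable, since the unit ball of $\ell^1(J)$ is weak\*-dense in it. Its image under the continuous linear map $\psi\mapsto\psi\phi$ is therefore convex, pointwise compact and separable. This image lies in $\mathcal L^0$ by (iii), and it includes $A$, so it is not stable by (i). This proves (a) and (b), and $A$ itself witnesses (c). ∎

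**2D Further properties of the model** The other principle of [SF93] also holds in $V^{\mathbb P}$:

> (‡) There is a closed negligible $Q\subseteq[0,1]^2$ such that $Q^{-1}[D]=\{x:\exists y\in D,\ (x,y)\in Q\}$ is conegligible for every $D\subseteq[0,1]$ of outer measure 1.

To see this, take $\pi$ from 2B and set
$$Q=\{(\pi x,\pi y):x,y\in X,\ (x[k],y[k])\in W_k\text{ for every }k\}.$$
This set is compact. It is negligible because $\mu W_k\to0$ and $\pi$ is an isomorphism off countable sets. If $D$ has outer measure 1, so has $\pi^{-1}[D]$, which is therefore thick. By 1K(a), with $r=1$ and $L=X$, there is a conegligible $\Psi'\subseteq R^{-1}[\pi^{-1}[D]]$. Then $Q^{-1}[D]$ includes the conegligible set $\pi[\Psi']$.

**2E Problems** The argument here does not address the four questions in [SF93], 2H. They ask whether other consequences of Talagrand's hypothesis, such as the measurability of all functions in the closed convex hull of a separable pointwise compact subset of $\mathcal L^0$, can also fail.
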